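\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{hyp}{Assumption}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\tf}{\mathtt F}
\newcommand{\U}{\Upsilon_\infty}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\pin}{\mathrm{pin}}
\newcommand{\ann}{\mathrm{a}}
\newcommand{\ccop}{\mathbf C_\rho^{\cop}}
\newcommand{\cpin}{\mathbf C_\rho^{\pin}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}

\title[Weak coupling limits for correlated polymer models]{A short proof of the weak coupling limits for the copolymer and pinning models with correlated Gaussian disorder}
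\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berger and Poisat determined the weak coupling asymptotics of the critical curves of the copolymer and pinning models, for a renewal process with finite mean and Gaussian disorder with summable correlations. We give a short, self-contained proof which treats the two models together. Delocalization is obtained by annealing the partition function after dividing it by a mixture of likelihood ratios. This leaves a single expectation, involving a fixed number of excursions, which is evaluated by dominated convergence. The proof needs no gluing of finite-size estimates, no decoupling inequality and no Gaussian interpolation. It removes the assumption that the covariance operator is invertible, and it also gives the asymptotics of both annealed critical curves.
\end{abstract}

\maketitle

\section{Introduction}

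Throughout, $\N=\{1,2,\dots\}$, $\N_0=\{0,1,\dots\}$, and intervals of sites are sets of integers.

\subsection{The copolymer and pinning models}
The setting is that of Berger and Poisat \cite{BP}. Background can be found in \cite{G}.

\smallskip\noindent
{\it Renewal sequence.}
Under $\bP$, let $\tau=(\tau_i)_{i\ge0}$ be a recurrent renewal process with $\tau_0=0$, whose IID increments $T_i=\tau_i-\tau_{i-1}$ satisfy
\begin{equation}\label{eq:K}
K(n):=\bP(T_1=n)=\varphi(n)\,n^{-(1+\alpha)},\qquad n\in\N,
\end{equation}
with $\alpha\ge0$ and $\varphi>0$ slowly varying. Put $\mu=\bE[T_1]$ and $\delta_n=\mathbf 1_{\{n\in\tau\}}$. An independent fair coin places each excursion $(\tau_{i-1},\tau_i]$ above or below the interface. We set $\Delta_n=1$ if the excursion containing $n$ is below, and $\Delta_n=0$ otherwise.

\smallskip\noindent
{\it Disorder sequence.}
Under $\bbP$, let $(\omega_n)_{n\ge0}$ be a centered stationary Gaussian sequence with covariances $\bbE[\omega_i\omega_j]=\rho_{i-j}$, where $\rho_0>0$.

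\begin{hyp}\rm
The sum $R:=\sum_{n\in\Z}|\rho_n|$ is finite. We write $\U:=\sum_{n\in\Z}\rho_n$.
\end{hyp}

\noindent{\bf The two models.}
For $\lambda,\beta>0$ and $h\in\R$, the partition functions are
\[
Z^{\cop}_{N,\lambda,h}=\bE\Big[e^{-2\lambda\sum_{n=1}^N(\omega_n+h)\Delta_n}\,\delta_N\Big],
\qquad
Z^{\pin}_{N,\beta,h}=\bE\Big[e^{\sum_{n=1}^N(\beta\omega_n+h)\delta_n}\,\delta_N\Big].
\]
In either case $\bbE\log Z_N$ is superadditive, and the quenched and annealed free energies are
\begin{equation}\label{eq:F}
\tf=\lim_{N\to\infty}\frac1N\bbE\log Z_N=\sup_{N}\frac1N\bbE\log Z_N,
\qquad
\tf_\ann=\limsup_{N\to\infty}\frac1N\log\bbE Z_N .
\end{equation}
Both are monotone in $h$. Trajectories with a single excursion show that $\tf\ge0$, and Jensen's inequality gives $\tf\le\tf_\ann$. The quenched critical points are
\[
h_c^{\cop}(\lambda)=\inf\{h:\tf^{\cop}(\lambda,h)=0\},\qquad
h_c^{\pin}(\beta)=\sup\{h:\tf^{\pin}(\beta,h)=0\},
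\]
and $h_\ann^{\cop}$, $h_\ann^{\pin}$ are defined in the same way from $\tf_\ann$.

\subsection{The main results}
The statements below about quenched critical points are the three theorems of \cite{BP}, where the covariance operator is also assumed to be invertible. Our contribution is their proof.

\subsubsection{The Copolymer Model}
For IID disorder of variance one, Bodineau and Giacomin \cite{BG} bounded the slope of the critical curve at the origin from below by $1/(1+\alpha)$, the Monthus bound. For $\alpha>1$, Bolthausen, den Hollander and Opoku \cite{BdHO} improved this to $\frac{2+\alpha}{2(1+\alpha)}$, and Berger, Caravenna, Poisat, Sun and Zygouras \cite{BCPSZ} proved that this value is exact. With correlations, the analogue of either bound can be the true slope.

\begin{theorem}\label{thm:cop}
Suppose that $\mu<\infty$, and set
\[
\ccop=\sum_{n\in\Z}\rho_n\kappa_n,\qquad \kappa_n=\frac1\mu\sum_{j\ge|n|}\bP(T_1>j).
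\]
Then
\begin{align}
\lim_{\lambda\downarrow0}\frac{h_c^{\cop}(\lambda)}{\lambda}
&=\max\Big\{\frac{\U}{1+\alpha}\,,\ \frac12\frac{\U}{1+\alpha}+\frac12\ccop\Big\},\label{eq:cop}\\
\lim_{\lambda\downarrow0}\frac{h_\ann^{\cop}(\lambda)}{\lambda}
&=\max\Big\{\U\,,\ \frac12\U+\frac12\ccop\Big\}.\label{eq:copann}
\end{align}
\end{theorem}

Two comments are in order.

\smallskip\noindent
{\bf 1.} The correlations may have either sign, and $\U=0$ is allowed. For a different problem, the study of the localized phase, invertibility was recently dispensed with in \cite{GLZ}.

\smallskip\noindent
{\bf 2.} The right-hand side of \eqref{eq:copann} appears in \cite{BP} as a lower bound, with equality for non-negative correlations. We find that it is always sharp at weak coupling.

\smallskip
The same method gives disorder relevance whether or not $\mu$ is finite. The IID case of the next result is due to Toninelli \cite{T}.

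\begin{theorem}\label{thm:rel}
For every $\alpha>0$ there is $\theta(\alpha)<1$ such that, if all the $\rho_n$ are non-negative, then $\limsup_{\lambda\downarrow0}h_c^{\cop}(\lambda)/\lambda\le\theta(\alpha)\U$.
\end{theorem}

\subsubsection{The Pinning Model}
For IID disorder and $\alpha>1$, the shift of the critical point is of order $\beta^2$ \cite{DGLT}, and the constant was found in \cite{BCPSZ}. The annealed limit below is known from \cite{B,P}; it is reproved here along with the quenched one.

\begin{theorem}\label{thm:pin}
Suppose that $\mu<\infty$, and set $\cpin=\sum_{n\in\Z}\rho_n\bP(|n|\in\tau)$. Then
\[
\lim_{\beta\downarrow0}\frac{h_\ann^{\pin}(\beta)}{\beta^2}=-\frac12\cpin,
\qquad
\lim_{\beta\downarrow0}\frac{h_c^{\pin}(\beta)-h_\ann^{\pin}(\beta)}{\beta^2}=\frac{\U}{2\mu}\,\frac{\alpha}{1+\alpha}.
\]
\end{theorem}

\subsection{Outline of the proofs}
Both models have the form
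\begin{equation}\label{eq:Z}
Z_N=Z_N(\beta,c)=\bE\Big[e^{\sum_{n=1}^N(\beta\omega_n+c\beta^2)\sigma_n}\,\delta_N\Big],\qquad \sigma_n\in\{0,1\}.
\end{equation}
For pinning, $\sigma=\delta$ and $h=c\beta^2$. For the copolymer, $\sigma=\Delta$, $\beta=2\lambda$ and $h=-2c\lambda$, and we have replaced $\omega$ by $-\omega$, which has the same law. The free energies $\tf(\beta,c)$ and $\tf_\ann(\beta,c)$ are non-decreasing in $c$.

For sequences $x,y$ and a finite interval $I$, let
\[
Q_I(x,y)=\sum_{i,j\in I}\rho_{i-j}x_iy_j,\qquad Q_I(x)=Q_I(x,x).
\]
A subscript $N$ stands for $I=(0,N]$, and numbers are identified with constant sequences. Clearly $|Q_I(x,y)|\le R\,\|x\|_{\ell^1(I)}\|y\|_\infty$. The correlation between an interval of length $n$ and its complement is measured by
\[
b(n):=\sum_{i\in(0,n]}\ \sum_{j\in\Z\setminus(0,n]}|\rho_{i-j}|=\sum_{k\in\Z}|\rho_k|\min(|k|,n).
\]
We have $b(n)\le Rn$ and $|Q_n(1)-\U n|\le b(n)$, and $b(n)=o(n)$ by dominated convergence.

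Let $\mu<\infty$, and let $\sigma'$ be an independent copy of $\sigma$. By the ergodic theorem (Lemma~\ref{lem:lln}),
\begin{equation}\label{eq:lln}
\begin{aligned}
\frac1N\sum_{n=1}^N\sigma_n&\to m, &\qquad \frac1NQ_N(\sigma)&\to v+m^2\U,\\
\frac1NQ_N(\sigma-m)&\to v, &\qquad \frac1NQ_N(\sigma-m,\sigma'-m)&\to0,
\end{aligned}
\end{equation}
where $(m,v)=(\frac12,\frac14\ccop)$ for the copolymer and $(m,v)=(\frac1\mu,\frac1\mu\cpin-\frac1{\mu^2}\U)$ for pinning. For $\zeta\in(0,1]$, consider the conditions
\begin{align}
\Gamma(c,\zeta):=cm+\tfrac12\big(v+\zeta m^2\U\big)&<0,\label{eq:cond1}\\
c+\tfrac12\zeta\U&<0\qquad\text{(copolymer only)}.\label{eq:cond2}
\end{align}
The first will control the stretches where the trajectory is typical, and the second the long excursions below the interface. Together they are equivalent to $c<c_*(\zeta)$, where
\[
c_*^{\cop}(\zeta)=-\frac12\max\Big\{\zeta\U\,,\ \frac{\zeta\U+\ccop}2\Big\},
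\qquad
c_*^{\pin}(\zeta)=-\frac{\cpin}2+\frac{(1-\zeta)\U}{2\mu}.
\]
Theorems \ref{thm:cop} and \ref{thm:pin} are therefore contained in the following statement.

\begin{proposition}\label{prop:main}
Let $\mu<\infty$ and $\zeta_0=1/(1+\alpha)$, and fix $c\in\R$. For all sufficiently small $\beta>0$:
\begin{enumerate}
\item[(i)] $\tf(\beta,c)>0$ if $c>c_*(\zeta_0)$, and $\tf_\ann(\beta,c)>0$ if $c>c_*(1)$;
\item[(ii)] $\tf(\beta,c)=0$ if $c<c_*(\zeta_0)$, and $\tf_\ann(\beta,c)=0$ if $c<c_*(1)$.
\end{enumerate}
\end{proposition}

Section \ref{sec:lower} proves (i). As in \cite{BCPSZ,BP}, a smoothing inequality is combined with a linear lower bound on the free energy. We get the latter from a second moment computation, which replaces the replica interpolation used in \cite{BP} for pinning.

Section \ref{sec:upper} proves (ii), and contains the main simplification. The proofs in \cite{BCPSZ,BP} follow the fractional moment method of \cite{DGLT,T}. They split $Z_N$ according to the visited blocks, change measure on these blocks, and glue the block estimates by summing over entrance and exit points. With correlations, the blocks must also be decoupled. Here the disorder is integrated out once, before the trajectory is decomposed (Lemma \ref{lem:anneal}). After that the correlations only appear through $Q$, which is additive up to $b(\cdot)$, and the bound reduces to a geometric series. Theorem \ref{thm:rel} is a second application of Lemma \ref{lem:anneal}, and is not needed for the other results.

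\section{On both models: lower bound}\label{sec:lower}

\subsection{Rare-stretch strategy}
The next lemma is a form of the smoothing inequality of Giacomin and Toninelli \cite{GT}, extended to correlated disorder in \cite{B}. It rests on the rare stretches of \cite{BG}. We tilt the disorder rather than shift it, as in \cite{CdH}, so no covariance matrix has to be inverted.

\begin{lemma}\label{lem:smooth}
If $\tf(\beta,c)=0$, then for all $a\in\R$ and $\zeta\in(0,\zeta_0)$,
\begin{equation}\label{eq:smooth}
\tf(\beta,c+\zeta a\U)\le\tfrac12\beta^2\zeta a^2\U .
\end{equation}
\end{lemma}

\begin{proof}
Fix $p\in(1+\alpha,1/\zeta)$. By \eqref{eq:K} there is $C_0\ge0$ such that, for $n\in\N$ and $\eta\in(0,1]$,
\[
\log\tfrac12K(n)\ge-C_0-p\log n\ge-C_0-p\log(1/\eta)-p\eta n .
\]
Fix $N\in\N$ and $y\ge0$. Put $V_n=|\beta\omega_n+c\beta^2|$, $X=\log Z_N-V_0$ and $q=\bbP(X\ge y)$. Call the block $(iN,(i+1)N]$ good if $X\ge y$ for the disorder $(\omega_{iN+n})_{n\ge0}$, and let $G$ be the number of good blocks in $(0,MN]$.

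Restrict $Z_{MN}$ to the trajectories which renew at both ends of every good block and cross every maximal run of other blocks in one excursion (above the interface, for the copolymer). There are at most $G+1$ such runs. A run of length $n$ ending at $j$ has weight at least $\frac12K(n)e^{-V_j}$, and $j$ is either $MN$ or the left end of a good block. Hence
\[
\log Z_{MN}\ge Gy-(G+1)\big(C_0+p\log(1/\eta)\big)-p\eta MN-V_{MN}.
\]
Take expectations, divide by $M$ and let $M\to\infty$. Since $\bbE G=qM$ and $\tf(\beta,c)=0$,
\[
0\ge q\big(y-C_0-p\log(1/\eta)\big)-p\eta N .
\]
If $q>0$, the choice $\eta=q/N$ gives $q\le Ne^{1+(C_0-y)/p}$. As $\zeta<1/p$, integrating this tail bound yields $\bbE[e^{\zeta X}]=O(N)$.

Let $g=\zeta a\beta$, and let $\widetilde\bbP$ have density $\exp\big(g\sum_{n=1}^N\omega_n-\frac12g^2Q_N(1)\big)$ with respect to $\bbP$. Jensen's inequality under $\widetilde\bbP$ gives
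\begin{equation}\label{eq:tilt}
\zeta\,\widetilde\bbE X-\tfrac12g^2Q_N(1)\le\log\bbE[e^{\zeta X}]\le\log N+O(1).
\end{equation}
Under $\widetilde\bbP$ the disorder is Gaussian with unchanged covariances, and $\omega_n$ has mean $g\sum_{j=1}^N\rho_{n-j}$. On $(0,N]$ these means differ from the constant $g\U$ by at most $|g|b(N)$ in $\ell^1$ norm. Since $\log Z_N$ is $\beta$-Lipschitz for that norm and $\widetilde\bbE V_0=O(1)$,
\[
\widetilde\bbE X=\bbE\log Z_N(\beta,c+\zeta a\U)+o(N).
\]
Dividing \eqref{eq:tilt} by $\zeta N$ and letting $N\to\infty$ proves \eqref{eq:smooth}.
\end{proof}

\subsection{Application: localization}
On the scale $N\asymp\beta^{-2}$, the only randomness that survives in $Z_N$ is the factor $\exp(\beta m\sum_n\omega_n)$. For IID disorder this is an observation of Caravenna, Sun and Zygouras, reported in \cite{BCPSZ}. It gives the linear bound directly.

\begin{lemma}\label{lem:linear}
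If $\mu<\infty$, then $\liminf_{\beta\downarrow0}\beta^{-2}\tf(\beta,c)\ge cm+v/2$ for every $c\in\R$.
\end{lemma}

\begin{proof}
Fix $t>0$, and let $N=\lceil t/\beta^2\rceil$ and $\bP_N=\bP(\,\cdot\mid N\in\tau)$. Write
\[
Z_N=\bP(N\in\tau)\,e^{\beta m\sum_{n=1}^N\omega_n}\,Y,
\qquad
Y=\bE_N\Big[e^{\sum_{n=1}^N(\beta\omega_n(\sigma_n-m)+c\beta^2\sigma_n)}\Big].
\]
With $J(\sigma)=c\sum_{n=1}^N\sigma_n+\frac12Q_N(\sigma-m)$, we have
\[
\bbE Y=\bE_N\big[e^{\beta^2J(\sigma)}\big],\qquad
\bbE Y^2=\bE_N^{\otimes2}\big[e^{\beta^2(J(\sigma)+J(\sigma')+Q_N(\sigma-m,\sigma'-m))}\big].
\]
These exponents stay bounded as $\beta\downarrow0$. By Lemma \ref{lem:lln}, $\bbE Y\to y:=e^{t(cm+v/2)}$ and $\bbE Y^2\to y^2$, so $Y\to y$ in probability. Jensen's inequality gives $\bbE[1/Y]\le e^{\beta^2N(|c|+R/2)}$. Since $(\log Y)^2\le Y+1/Y$, the variable $\log Y$ is bounded in $L^2$, and so $\bbE\log Y\to\log y$. Finally $\bP(N\in\tau)\to1/\mu$ by the renewal theorem, and \eqref{eq:F} gives
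\[
\liminf_{\beta\downarrow0}\frac{\tf(\beta,c)}{\beta^2}\ge\lim_{\beta\downarrow0}\frac{\bbE\log Z_N}{\beta^2N}=cm+\frac v2-\frac{\log\mu}t .
\]
Let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}(i)]
If $c>c_*(\zeta_0)$, choose $\zeta\in(0,\zeta_0)$ with $c>c_*(\zeta)$. Then \eqref{eq:cond1} or \eqref{eq:cond2} is strictly reversed. In the first case Lemma \ref{lem:linear} gives
\[
\liminf_{\beta\downarrow0}\beta^{-2}\tf(\beta,c+\zeta m\U)\ge\Gamma(c,\zeta)+\tfrac12\zeta m^2\U>\tfrac12\zeta m^2\U,
\]
so \eqref{eq:smooth} fails for $a=m$ and small $\beta$. In the second case a single excursion below the interface gives $\tf(\beta,c+\zeta\U)\ge\beta^2(c+\zeta\U)>\frac12\beta^2\zeta\U$, so \eqref{eq:smooth} fails for $a=1$. Either way, $\tf(\beta,c)>0$.

For the annealed model,
\begin{equation}\label{eq:annealed}
\bbE Z_N=\bE\Big[e^{\beta^2(c\sum_{n=1}^N\sigma_n+\frac12Q_N(\sigma))}\,\delta_N\Big].
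\end{equation}
Jensen's inequality under $\bP_N$ and Lemma \ref{lem:lln} give $\tf_\ann\ge\beta^2\Gamma(c,1)$. For the copolymer, a single excursion below the interface also gives $\tf_\ann\ge\beta^2(c+\frac12\U)$. If $c>c_*(1)$, one of these bounds is positive.
\end{proof}

\section{On both models: upper bound}\label{sec:upper}

\subsection{An annealed bound with a trajectory-dependent centering}
A \emph{profile} is a partition of $(0,N]$ into intervals, called \emph{steps}, together with a function $\psi:(0,N]\to\{0,m,1\}$ which is constant on each step. Neighbouring steps may have the same value. In this subsection $m$ can be any number in $(0,1)$, and $\mu$ may be infinite. Given $\zeta\in(0,1]$, put
\[
H_I(\sigma,\psi)=c\sum_{n\in I}\sigma_n+\frac\zeta2\,Q_I(\sigma)+\frac{1-\zeta}2\,Q_I(\sigma-\psi).
\]
Compared with the exponent in \eqref{eq:annealed}, a fraction $1-\zeta$ of the variance is now centered at $\psi$. The next lemma lets each trajectory choose its own profile, at a polynomial price per step.

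\begin{lemma}\label{lem:anneal}
Let $\zeta\in(0,1]$ and $s>1/\zeta-1$. There is $A\ge1$, depending only on $\zeta$, $s$ and $R$, with the following property. Let $\beta\in(0,1]$, $c\in\R$ and $N\in\N$. Assign a profile $\psi$, not depending on $\omega$, to each trajectory on $(0,N]$ with $N\in\tau$. Then
\begin{equation}\label{eq:key}
\bbE\log Z_N\le\log\cZ_N,\qquad
\cZ_N:=\bE\Big[e^{\beta^2H_N(\sigma,\psi)}\prod_{\text{\rm steps }I}A\big(1+\beta^2|I|\big)^s\ \delta_N\Big].
\end{equation}
If $\zeta=1$, then also $\bbE Z_N\le\cZ_N$.
\end{lemma}

The proof is a constrained annealing in the sense of Morita \cite{M}, with a non-local multiplier. (For IID disorder, averages of bounded local functions cannot improve the annealed critical point \cite{CG}.) The scale $\beta^{-2}$ and the size of the tilt are those of \cite{T,BCPSZ,BP}, and $\zeta$ plays the part of their fractional exponent. All that remains of their coarse-graining is a rounding of endpoints. Giving summable weights to a countable list of candidates is a standard coding device; see \cite{BC}, and \cite{CR} for Gaussian processes.

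\begin{proof}
The case $\zeta=1$ follows from \eqref{eq:annealed}. Let $\zeta<1$, and set $\gamma=1/\zeta-1$, $p=s/\gamma>1$ and $k=\lceil\beta^{-2}\rceil$. A \emph{word} is a list $u=(x_i,j_i)_{1\le i\le n}$ with $n\ge1$, $x_i\in\{0,m,1\}$ and $j_i\in\N_0$. Its weight is
\[
w(u)=\prod_{i=1}^n\frac{a}{(1+j_i)^p},\qquad\text{where $a$ is defined by}\quad 3a\sum_{j\ge0}(1+j)^{-p}=\frac12 .
\]
Thus $\sum_uw(u)=1$. Let $\psi^u$ be the sequence equal to $x_1$ on the first $j_1k$ sites, to $x_2$ on the next $j_2k$ sites, and so on, and to $0$ afterwards. Define
\[
D=\sum_uw(u)\exp\Big(\zeta\beta\sum_{i=1}^N\omega_i\psi^u_i-\frac12\zeta^2\beta^2Q_N(\psi^u)\Big).
\]
Then $\bbE D=1$, so $\bbE\log D\le0$, and
\begin{equation}\label{eq:morita}
\bbE\log Z_N\le\bbE\log\big(Z_ND^{-\gamma}\big)\le\log\bbE\big[Z_ND^{-\gamma}\big].
\end{equation}
Fix a trajectory. For any word $u$, we may bound $D$ from below by its term of index $u$. Since $\gamma\zeta=1-\zeta$ and
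\[
Q_N\big(\sigma-(1-\zeta)\psi^u\big)+\zeta(1-\zeta)Q_N(\psi^u)=\zeta Q_N(\sigma)+(1-\zeta)Q_N(\sigma-\psi^u),
\]
the Gaussian integral gives
\begin{equation}\label{eq:oneword}
\bbE\Big[e^{\sum_{i=1}^N(\beta\omega_i+c\beta^2)\sigma_i}D^{-\gamma}\Big]\le w(u)^{-\gamma}\,e^{\beta^2H_N(\sigma,\psi^u)}.
\end{equation}

Let the profile of the trajectory have steps $I_i=(t_{i-1},t_i]$ and values $x_i$, for $1\le i\le n$. Choose the word with these values and with $j_i=\lfloor t_i/k\rfloor-\lfloor t_{i-1}/k\rfloor$. Then $1+j_i\le2(1+\beta^2|I_i|)$, so
\[
w(u)^{-\gamma}\le\prod_{i=1}^n2^sa^{-\gamma}\big(1+\beta^2|I_i|\big)^s .
\]
On $(0,N]$, the sequences $\psi^u$ and $\psi$ can differ only on the last $k$ sites of each step. Therefore
\[
H_N(\sigma,\psi^u)-H_N(\sigma,\psi)=\tfrac{1-\zeta}2\,Q_N(\psi-\psi^u,\,2\sigma-\psi-\psi^u)\le Rnk\le2Rn\beta^{-2}.
\]
Insert these two bounds in \eqref{eq:oneword}, multiply by $\delta_N$ and average over the trajectory. Together with \eqref{eq:morita}, this proves \eqref{eq:key} with $A=2^sa^{-\gamma}e^{2R}$.
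\end{proof}

\subsection{Application: delocalization}
We prove Proposition \ref{prop:main}(ii). In the quenched case, choose $\zeta\in(\zeta_0,1)$ with $c<c_*(\zeta)$. In the annealed case, take $\zeta=1$. In both cases \eqref{eq:cond1}--\eqref{eq:cond2} hold. By Lemma \ref{lem:anneal}, it suffices to choose the profiles so that $\sup_N\cZ_N<\infty$ for each small $\beta$. None of the constants below depends on $\beta\in(0,1]$ or on $N$.

\medskip\noindent
{\bf STEP 0: Parameters.}
Since $\mu<\infty$ we have $\alpha\ge1$, and by our choice $1/\zeta-1<\alpha$. Take $s=1$ if $\alpha=1$, and $s$ slightly below $\alpha$ otherwise, so that
\[
s\ge1,\qquad s>1/\zeta-1,\qquad \bE[T_1^s]<\infty .
\]
Let $\eps=-\frac12\Gamma(c,\zeta)>0$, and define a function of the first $i$ excursions by
\[
\Phi_i=H_{\tau_i}(\sigma,m)+b(\tau_i)+\eps\tau_i .
\]
By \eqref{eq:lln}, $H_N(\sigma,m)/N\to\Gamma(c,\zeta)$, so $\Phi_i/i\to-\mu\eps$ almost surely. We also have $|\Phi_i|\le C_1\tau_i$ with $C_1=|c|+2R+\eps$, and $(\tau_i/i)_{i\ge1}$ is uniformly integrable. The convergence thus holds in $L^1$, and we can fix $r\in\N$ such that
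\begin{equation}\label{eq:r}
\bE[\Phi_r]<0 .
\end{equation}

\medskip\noindent
{\bf STEP 1: Choosing the profile.}
On $\{N\in\tau\}$, group the excursions in $(0,N]$ into consecutive \emph{batches} of $r$ excursions, the last batch having between $1$ and $r$. A batch is \emph{long} if one of its excursions is longer than $\beta^{-2}$, and \emph{short} otherwise.

On short batches, set $\psi=m$; each maximal run of short batches is one step. On long batches, set $\psi=\sigma$. There, each excursion is one step for the copolymer. For pinning, each excursion is cut into its last site and the remaining sites, if any.

\medskip\noindent
{\bf STEP 2: Factorizing over the batches.}
Let $\mathcal I$ be the family of disjoint intervals consisting of the short batches and of the steps with $\psi=1$. Both $\sigma$ and $\sigma-\psi$ are bounded by $1$ in absolute value and vanish on the rest of $(0,N]$. Any such sequence $x$ satisfies $Q_N(x)\le\sum_{I\in\mathcal I}(Q_I(x)+b(|I|))$. Hence
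\begin{equation}\label{eq:split}
H_N(\sigma,\psi)\le\sum_{I\in\mathcal I}\big(H_I(\sigma,\psi)+b(|I|)\big).
\end{equation}
A step of length $\ell$ with $\psi=\sigma=1$ contributes at most $(c+\frac12\zeta\U)\ell+2b(\ell)$ to this sum. This is at most a constant $C_2\ge0$: for pinning because $\ell=1$, and for the copolymer by \eqref{eq:cond2} and $b(\ell)=o(\ell)$. Including the price of its steps, an excursion of length $T$ in a long batch therefore contributes a factor of at most $e^{C_2}2^sA^2(1+\beta^2T)^s$ to the integrand of $\cZ_N$.

For a step of length $\ell$ with $\psi=m$, we use $A(1+\beta^2\ell)^s\le C_3e^{\eps\beta^2\ell}$, with a constant $C_3\ge1$. The number of these steps is at most one more than the number of long batches.

It follows that the integrand of $\cZ_N$ is at most $C_3$ times a product of one weight per batch, each depending only on the excursions of its batch. For a batch made of the first $i\le r$ excursions, the weight is
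\[
W_i=\begin{cases}
e^{\beta^2\Phi_i}&\text{if }\max_{j\le i}T_j\le\beta^{-2},\\[2pt]
C_4\prod_{j=1}^i(1+\beta^2T_j)^s&\text{otherwise,}
\end{cases}
\]
where $C_4=C_3(e^{C_2}2^sA^2)^r$. Each $W_i$ is integrable. Sum over the total number $nr+i$ of excursions and drop the constraint $\tau_{nr+i}=N$. By independence of the batches,
\begin{equation}\label{eq:geom}
\sup_N\cZ_N\le C_3\sum_{n\ge0}\bE[W_r]^n\ \sum_{i=1}^r\bE[W_i].
\end{equation}

\medskip\noindent
{\bf STEP 3: Conclusion.}
Any given batch is short once $\beta$ is small enough, so $\beta^{-2}(W_r-1)\to\Phi_r$ pointwise as $\beta\downarrow0$. If the batch is short, then $\beta^2|\Phi_r|\le C_1r$, and so
\[
\beta^{-2}|W_r-1|\le C_1e^{C_1r}\tau_r .
\]
If it is long, then $1+\beta^2T_j\le2T_j$ for every $j$, and $1+\beta^2T_j\le2\beta^2T_j$ for at least one $j$. As $s\ge1$,
\[
0\le\beta^{-2}(W_r-1)\le C_4\prod_{j=1}^r(2T_j)^s .
\]
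Both bounds are integrable and free of $\beta$. By dominated convergence and \eqref{eq:r},
\[
\bE[W_r]=1+\beta^2\,\bE[\Phi_r]+o(\beta^2)<1
\]
for small $\beta$. The series in \eqref{eq:geom} then converges. This completes the proof of Proposition~\ref{prop:main}, and hence of Theorems \ref{thm:cop} and \ref{thm:pin}. \qed

\subsection{Proof of Theorem \ref{thm:rel}}
Here $R=\U>0$. Replacing $(\omega,\beta,c)$ by $(\omega/\sqrt{\U},\beta\sqrt{\U},c/\U)$, we may assume that $\U=1$. Then $Q_N(x)\le\sum_{n=1}^Nx_n^2$, so no batches are needed.

Let $\bar\alpha=\min(\alpha,1)$, $s=\bar\alpha/5$ and $\zeta=1/(1+s/2)$. The constant $A$ of Lemma \ref{lem:anneal} then depends only on $\alpha$. We now let $m$ be a small parameter, such that $g:=(1-\zeta)/m-2>0$, and we put $c=-\frac12(1-m^2)$ and $L=(m\beta)^{-2}$. Each excursion above the interface and longer than $L$ is made a step with $\psi=0$. The remaining maximal intervals are steps with $\psi=m$.

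We can bound $H_N$ site by site. A site below the interface contributes at most $m^2-(1-\zeta)m$. A site above contributes at most $m^2$ if $\psi=m$, and nothing if $\psi=0$. The price of a step of length $\ell$ is at most $Am^{-2s}(1+\ell/L)^s$. On the steps with $\psi=m$, which outnumber the others by at most one, we use $(1+\ell/L)^s\le e^{\ell/L}$. As in \eqref{eq:geom}, we obtain $\cZ_N\le Am^{-2s}\sum_{n\ge1}\bE[W]^n$, where
\[
W=\begin{cases}
e^{-gT_1/L}&\text{if }\Delta_1=1,\\
e^{2T_1/L}&\text{if }\Delta_1=0\text{ and }T_1\le L,\\
2A^2m^{-4s}(T_1/L)^s&\text{if }\Delta_1=0\text{ and }T_1>L.
\end{cases}
\]
Let $f(L)=\bE[\min(T_1/L,1)]=L^{-1}\int_0^L\bP(T_1>t)\,dt$. By Karamata's theorem \cite[Sections 1.5--1.6]{BGT}, $f$ is regularly varying with index $-\bar\alpha$, and
\[
\bE\big[(T_1/L)^s;\,T_1>L\big]\sim\frac{\alpha}{\alpha-s}\,\bP(T_1>L)\qquad(L\to\infty).
\]
The left-hand side is thus at most $2f(L)$ for large $L$. We also have $1-e^{-x}\ge\frac12\min(x,1)$ for $x\ge0$, and $e^{2x}-1\le7x$ for $x\in[0,1]$. Therefore, as $\beta\downarrow0$,
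\begin{align*}
2\big(\bE[W]-1\big)&\le-\tfrac12f(L/g)+\big(7+4A^2m^{-4s}\big)f(L)\\
&=f(L)\big(-\tfrac12g^{5s}+7+4A^2m^{-4s}+o(1)\big).
\end{align*}
Since $g\sim(1-\zeta)/m$ as $m\downarrow0$, we can fix $m$, depending only on $\alpha$, so that this is negative for small $\beta$. Then $\tf(\beta,c)=0$, and the theorem holds with $\theta(\alpha)=1-m^2$. \qed

\appendix
\section{Convergence results}

The following lemma is proved, as in \cite{BP}, with a recurrence time chain.

\begin{lemma}\label{lem:lln}
If $\mu<\infty$, the limits \eqref{eq:lln} hold $\bP^{\otimes2}$-almost surely. They also hold in probability under $\bP_N^{\otimes2}$, where $\bP_N=\bP(\,\cdot\mid N\in\tau)$.
\end{lemma}

\begin{proof}
Let $B_n=\min\{j\ge0:n+j\in\tau\}$. The pair $\xi_n=(B_n,\Delta_n)$ determines $\sigma_n$, and $(\xi_n)_{n\ge1}$ is a Markov chain. It moves from $(j,x)$ to $(j-1,x)$ if $j\ge1$, and from $(0,x)$ to $(j,x')$ with probability $K(j+1)/2$. It is irreducible and aperiodic, with invariant law $\pi(j,x)=\bP(T_1>j)/(2\mu)$. Two independent copies $(\xi,\xi')$ therefore form an irreducible positive recurrent chain. Write $\bP_\pi$ for its stationary version, indexed by $\Z$.

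Let $x_n$ and $y_n$ be fixed bounded functions of $(\xi_n,\xi'_n)$. By the ergodic theorem for Markov chains, $N^{-1}\sum_nx_ny_{n+k}\to\bE_\pi[x_0y_k]$ almost surely for each $k\in\Z$, the sum being over $n,n+k\in(0,N]$. Since $\rho$ is summable, dominated convergence gives
\[
\frac1NQ_N(x,y)\to\sum_{k\in\Z}\rho_k\,\bE_\pi[x_0y_k].
\]
This yields \eqref{eq:lln} with $m=\bE_\pi[\sigma_0]$ and $v=\sum_k\rho_k\operatorname{Cov}_\pi(\sigma_0,\sigma_k)$.

For pinning, $m=1/\mu$ and the covariance is $\bP(|k|\in\tau)/\mu-1/\mu^2$. For the copolymer, $m=1/2$ and the covariance is a quarter of the probability that $0$ and $|k|$ lie in the same excursion, that is, $\frac14\bP_\pi(B_0\ge|k|)=\frac14\kappa_k$. These give the values of $(m,v)$ stated after \eqref{eq:lln}.

The last assertion follows from $\bP_N\le\bP/\bP(N\in\tau)$ and $\bP(N\in\tau)\to1/\mu>0$.
\end{proof}

\end{document}
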